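# Inradius collapse by volume comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Yamaguchi proved that a limit of inradius collapsed manifolds with lower Ricci bounds is the quotient of the limit of their boundaries by an isometric involution. We give a short proof, with no diameter bound, whose only curvature input is classical volume comparison. The proof also shows that the involution preserves the limit measure.

## 1. Introduction

Fix $n\ge 3$, $H,K\in\mathbb R$ and $\lambda\ge0$. Let $\mathcal M$ be the class of complete connected Riemannian $n$-manifolds $M$ with nonempty boundary such that
$$\operatorname{Ric}_M\ge H,\qquad \operatorname{Ric}_{\partial M}\ge K,\qquad \mathrm{II}_{\partial M}\ge-\lambda .$$
A Euclidean ball has $\mathrm{II}>0$. Write $d_M$ for the distance in $M$, and $d_\partial\in[0,\infty]$ for the intrinsic distance in $\partial M$. Closed $d_\partial$-balls are denoted by $D(p,r)$, and $|S|$ is the $(n-1)$-volume of $S\subset\partial M$. The *inradius* is $\operatorname{inrad}M=\sup_x d_M(x,\partial M)$.

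Throughout, $M_i\in\mathcal M$ is a sequence with $\operatorname{inrad}M_i\to0$, and $o_i\in\partial M_i$ are base points.

### The limit spaces

We use ultralimits to treat the compact and noncompact cases together. Fix a nonprincipal ultrafilter $\omega$. "Almost all $i$" always refers to $\omega$.

* $X$ consists of the sequences $y_i\in M_i$ with $\lim_\omega d_{M_i}(o_i,y_i)<\infty$, with distance $d_X=\lim_\omega d_{M_i}$.
* $C$ consists of those such sequences that lie in $\partial M_i$, with distance $d_C=\lim_\omega d_\partial\in[0,\infty]$.

In each space we identify points at distance zero. The inclusions $\partial M_i\subset M_i$ induce a $1$-Lipschitz map $\pi:C\to X$.

The components of $C$ are its classes of points at finite distance from each other. Each is a proper geodesic space, by Gromov's precompactness theorem applied to $\partial M_i$. Let $C_0$ be the component containing $(o_i)$.

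An ultralimit agrees with the pointed Gromov–Hausdorff limit whenever the latter exists. Thus, for convergent sequences, $X$ is the limit of $(M_i,o_i)$ and $C_0$ is the limit of $(\partial M_i,o_i)$. Under a diameter bound, $C$ is the componentwise Gromov–Hausdorff limit of the whole boundaries.

**Theorem A** (Huang–Yamaguchi). *The map $\pi$ is onto, its fibres are the orbits of an isometric involution $f$ of $C$, and*
$$d_X(\pi p,\pi q)=\min\{d_C(p,q),\,d_C(p,fq)\}.\tag{1}$$
*Thus $X$ is isometric to $C/f$. Either $C=C_0$, or $C$ has two components, $f$ exchanges them, and $\pi$ maps each isometrically onto $X$.*

The identity counts as an involution, so $X$ is also a quotient of $C_0$ by an isometric involution. Theorem A therefore contains the main theorem of [HY] (Theorem 1.3) and its noncompact version (Theorem 1.11(1)).

### Previous work

Yamaguchi and Zhang [YZ] proved the quotient description under a lower sectional curvature bound and a two-sided bound on $\mathrm{II}$. The only earlier proof under Ricci bounds that I know is that of Huang and Yamaguchi [HY].

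They attach Wong's collars [Wo] and pass to an RCD limit of the extended manifolds. They then analyse its tangent cones and iterated tangent cones, using Busemann functions, the Cheeger–Colding splitting theorem and Deng's non-branching theorem [De].

### What is new

We keep the collar, but take no limit of the extended manifolds. Our proof of Theorem A uses no tangent cones, splitting theorem, non-branching theorem or RCD theory. Two volume estimates replace them.

1. The thin manifold $M$ has too little volume to carry all the geodesics from one of its points to a ball in the collar. Some geodesic must therefore enter the collar almost at once and stay there. This shows that $\pi$ maps balls onto balls (§3).
2. Suppose several sheets of $\partial M$ nearly touch. Geodesics from a point above one sheet must pass through that sheet to reach the others. So each sheet has almost as much area as all the others together, which rules out three sheets (§4).

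For two sheets, the second estimate says that their areas are almost equal. This gives a new statement.

**Theorem B.** *Suppose that, for some constants $v_i>0$, the measures $\operatorname{vol}_{\partial M_i}/v_i$ converge to a locally finite measure $\mathfrak m$ on $C$, in the pointed measured Gromov–Hausdorff sense on each component. Then $f_\#\mathfrak m=\mathfrak m$.*

Sections 2–5 prove Theorem A. Section 6 proves Theorem B and deduces the other theorems stated in the introduction of [HY].

## 2. The collar

Theorems A and B are scale invariant, so in proving them we assume
$$\operatorname{Ric}_M\ge-1,\qquad \operatorname{Ric}_{\partial M}\ge-1,\qquad \mathrm{II}\ge-\tfrac12 .$$
Let $g_\partial$ be the metric of $\partial M$. Form $N$ by attaching to $M$ the collar
$$\partial M\times[0,\infty),\qquad g=dt^2+e^{-2t}g_\partial .$$
Then $N$ has a continuous Riemannian metric and is a proper geodesic space. Write $d$ for its distance and $B(z,r)$ for its closed balls. Extend the *height* $t$ by zero on $M$, so that $t=d(\cdot,M)$. All geodesics below are minimizing and have constant speed.

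We use three elementary facts.

**(a)** The projection $N\to M$, given on the collar by $(p,t)\mapsto p$, multiplies the length of a curve in $\{t\le a\}$ by at most $e^a$.

**(b)** For measurable $S\subset\partial M$, we have $e^{-(n-1)a}a|S|\le \operatorname{vol}(S\times[0,a])\le a|S|$.

**(c)** A geodesic of length $\ell$ with both ends in $M$ stays in $\{t\le\ell^2/8\}$.

For (c), note that $\operatorname{Hess}t=-(g-dt^2)$ in the collar. Hence $t''\ge-1$ along a unit speed geodesic wherever $t>0$.

For $z\in N$, compact $A\subset N$ and $0<\theta<1$, define the compact set
$$[z,A]_\theta=\{\gamma(\theta):\ \gamma:[0,1]\to N\text{ is a geodesic},\ \gamma(0)=z,\ \gamma(1)\in A\}.$$
The next lemma is Bishop's comparison theorem in its familiar measure contraction form. To apply it across $\partial M$ we use a version of Perelman's smoothing [Pe]. We include the details because $\partial M$ may be noncompact.

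**Lemma 1.** *There is $m=m(n)$ such that, if $t(z)\le1$ and $A\subset B(z,1)$ is compact, then*
$$\operatorname{vol}[z,A]_\theta\ge\theta^m\operatorname{vol}A.\tag{2}$$
*Also, for $p\in\partial M$ and $r\le1$,*
$$|D(p,\theta r)|\ge\theta^m|D(p,r)|.\tag{3}$$

*Proof.* The Ricci tensor of the collar is $\operatorname{Ric}_{\partial M}-(n-1)g$. It is at least $-n$ at height $0$, and at least $-n-e^6$ on $\{t\le3\}$.

*Smoothing.* Near the compact set $\partial M\cap B(z,3)$ use Fermi coordinates $(x,s)$, with $s\le0$ on $M$ and $s=t$ on the collar. The metric of $M$ can be written as
$$ds^2+e^{-2s}g_\partial+sP_s,$$
where $P_s$ is a smooth family of symmetric forms and $P_0=2\,\mathrm{II}+2g_\partial>0$. Extend $P_s$ smoothly to small $s>0$, and consider the metrics
$$ds^2+G_s,\qquad G_s=e^{-2s}g_\partial+u(s)P_s .$$
The choice $u=\min(s,0)$ gives the metric of $N$.

For smooth $u$, second $s$-derivatives enter the Ricci tensor only through $-\frac12\big(\ddot G+(\operatorname{tr}_G\ddot G)\,ds^2\big)$. Hence
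$$\operatorname{Ric}=-\tfrac12u''\big(P_s+(\operatorname{tr}_GP_s)\,ds^2\big)+F(x,s,u,u'),\tag{4}$$
where $F$ is a fixed continuous function of its arguments. Taking $u=s$ and $u=0$ shows that $F(x,0,0,1)\ge-n$ and $F(x,0,0,0)\ge-n$.

Choose a smooth $\psi$ with $\psi(s)=\min(s,0)$ for $|s|\ge1$ and $\psi''<0$ on $(-1,1)$. Take $u(s)=\delta\psi(s/\delta)$. This changes the metric of $N$ only where $|s|\le\delta$. There $|u|\le\delta$ and $0\le u'\le1$. Fix a small $\eta>0$, and then let $\delta$ be small.

* If $1-\eta\le|s|/\delta\le1$, then $u'$ is close to $0$ or $1$. So $F\ge-n-1$, and the first term of (4) is nonnegative.
* If $|s|/\delta\le1-\eta$, then $F$ is bounded independently of $\delta$, and the first term is at least a positive constant times $1/\delta$.

We obtain smooth metrics $g_\delta$ on $B(z,2)$ that converge uniformly to the metric of $N$. They satisfy $\operatorname{Ric}\ge-(n-1)k^2$, where $k>0$ is defined by $(n-1)k^2=n+e^6$.

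*Comparison.* For small $\delta$, the $g_\delta$-geodesics from $z$ to $A$ exist and stay in $B(z,3/2)$. Off the cut locus, the map $\exp_zv\mapsto\exp_z\theta v$ is injective. By Bishop's theorem, for $|v|\le2$ its Jacobian is at least
$$\theta\left(\frac{\sinh(k\theta|v|)}{\sinh(k|v|)}\right)^{n-1}\ge\theta^m,\qquad m=1+(n-1)(1+2k).$$
Here we used $x\coth x\le1+x$. This proves (2) for $g_\delta$.

By Arzelà–Ascoli, $g_\delta$-geodesics subconverge to geodesics of $N$. So the sets $[z,A]_\theta$ formed with $g_\delta$ eventually lie in any given neighbourhood of the set formed in $N$. Thus (2) passes to the limit. Inequality (3) is the same comparison in $\partial M$. ∎

## 3. Lifting distances to the boundary

**Lemma 2.** *For $0<\varepsilon\le1/20$ there is $r_0=r_0(n,\varepsilon)>0$ with the following property. Suppose $0<r\le r_0$ and $\operatorname{inrad}M\le r^2$. If $p\in\partial M$, $y\in M$ and $d_M(p,y)\le r$, then some $q\in\partial M$ satisfies*
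$$d_\partial(p,q)\le(1+20\varepsilon)r,\qquad d_M(q,y)\le3\varepsilon r .$$

*Proof.* Assume $r\le1/10$. The set $S=\partial M\cap B(y,3r)$ is compact and contains a neighbourhood of $p$ in $\partial M$, so $0<|S|<\infty$. Put $z=(p,7\varepsilon r)$ and contract twice:
$$A=S\times[0,r],\qquad U=[z,A]_\varepsilon,\qquad V=[y,U]_\varepsilon .$$
Since $A\subset B(z,6r)$, we have $U\subset B(z,6\varepsilon r)$. This last ball is disjoint from $M$ and lies in $B(y,(1+13\varepsilon)r)\subset B(y,2r)$. By (2) and (b),
$$\operatorname{vol}V\ge\varepsilon^{2m}e^{-(n-1)}\,r\,|S| .$$

Now let $T=B(y,2r)\cap\{t\le r^2\}$. Every point of $T$ is reached from $S$ by a normal geodesic of length at most $r^2$ that minimizes the distance to $\partial M$. Inside $M$, the Heintze–Karcher comparison [HK] bounds the Jacobian of the normal exponential map at distance $s$ along such a geodesic by $(\cosh s+\sinh s)^{n-1}\le e^{n-1}$. Together with (b), this gives
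$$\operatorname{vol}T\le(1+e^{n-1})\,r^2\,|S| .$$

For $r_0$ small, it follows that $V\not\subset T$. So some geodesic $\gamma:[0,1]\to N$ from $y$ to a point $w\in U$ has $t(\gamma(\varepsilon))>r^2$. Its length is at most $2r$, so by (c) it does not meet $M$ after time $\varepsilon$. Let $q\in\partial M$ be its last point in $M$.

Projecting the part of $\gamma$ before $q$ gives, by (a),
$$d_M(y,q)\le e^{2r}\,2\varepsilon r\le3\varepsilon r .$$
The rest of $\gamma$, followed by a geodesic from $w$ to $z$, stays in the collar at height at most $2r$. Its length is at most $(1+19\varepsilon)r$, and it projects to a curve in $\partial M$ from $q$ to $p$. Hence, for $r_0$ small,
$$d_\partial(q,p)\le e^{2r}(1+19\varepsilon)r\le(1+20\varepsilon)r .\qquad∎$$

A minimization in the style of Ekeland's principle removes the errors in the limit.

**Proposition 3.** *For every $p\in C$ and $y\in X$ there is $q\in\pi^{-1}(y)$ with $d_C(p,q)=d_X(\pi p,y)$.*

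*Proof.* Fix $0<c<1$. The component of $p$ is proper, so
$$\Phi(q)=c\,d_C(p,q)+d_X(\pi q,y)$$
attains its minimum on that component at some $q=(q_i)$. Write $y=(y_i)$, and suppose that $\pi q\ne y$.

Choose $0<\varepsilon\le1/20$ with $c(1+20\varepsilon)+3\varepsilon<1$, and then $0<r<\min\{r_0,d_X(\pi q,y)\}$. For almost all $i$, apply Lemma 2 to $q_i$ and the point at distance $r$ from $q_i$ on a shortest path in $M_i$ to $y_i$. This gives $q'\in C$ with
$$d_C(q,q')\le(1+20\varepsilon)r,\qquad d_X(\pi q',y)\le d_X(\pi q,y)-r+3\varepsilon r .$$
Then $\Phi(q')<\Phi(q)$, a contradiction.

So $\pi q=y$, and $c\,d_C(p,q)\le\Phi(p)=d_X(\pi p,y)$. Letting $c\uparrow1$ and using properness, we find $q\in\pi^{-1}(y)$ with $d_C(p,q)\le d_X(\pi p,y)$. The reverse inequality holds because $\pi$ is $1$-Lipschitz. ∎

## 4. Comparing the sheets

**Lemma 4.** *There is $\Lambda=\Lambda(n)$ with the following property. Let $p^0,\dots,p^k$ be distinct points of one fibre of $\pi$, with $p^j=(p^j_i)$. Let $0<h\le1/10$ be so small that their mutual distances exceed $10h$. Then, for almost all $i$,*
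$$\sum_{j=1}^k|D(p_i^j,h^2)|\le(1+\Lambda h)\,|D(p_i^0,h^2)| .$$

*Proof.* In the extension $N_i$ of $M_i$, put
$$z_i=(p_i^0,h),\qquad E_i=\bigcup_{j=1}^kD(p_i^j,h^2),\qquad L=\sqrt{h^2+e^{2h}h^4}\le h+h^3 .$$
For almost all $i$, the union is disjoint and $d_\partial(p_i^0,E_i)>9h$. We claim that, again for almost all $i$,
$$d(z_i,q)\le L\quad\text{for all }q\in E_i.\tag{5}$$

Otherwise, choose $q_i\in E_i$ violating (5) for almost all $i$. The point $q=(q_i)\in C$ satisfies $d_X(\pi p^0,\pi q)\le h^2$. Proposition 3 gives $q'=(q_i')$ with $\pi q'=\pi q$ and $d_C(p^0,q')\le h^2$. The collar metric is at most the product metric, so
$$d(z_i,q_i)\le\sqrt{h^2+d_\partial(p_i^0,q_i')^2}+d_{M_i}(q_i',q_i).$$
The right side has $\omega$-limit at most $\sqrt{h^2+h^4}<L$. This contradiction proves (5).

Fix an index with these properties and drop it from the notation. Let $A=E\times[0,h^2]$. We show that
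$$[z,A]_{1-h}\subset D(p^0,e^{4h}h^2)\times[0,h^2+h^3].\tag{6}$$

Let $\gamma:[0,1]\to N$ be a geodesic from $z$ to $(q,s)\in A$. By (5),
$$\operatorname{length}\gamma\le L+s\le h+h^2+h^3\le2h ,$$
so $\gamma$ stays at height at most $3h$. It must meet $M$. Otherwise it would project to a curve in $\partial M$ from $p^0$ to $E$ of length at most $2he^{3h}<9h$.

Let $\alpha$ be the initial arc of $\gamma$ up to its first point in $M$. The rest of $\gamma$ has length at least $s$, so
$$h\le\operatorname{length}\alpha\le L .$$
If the projection of $\alpha$ to $\partial M$ has length $a$, then Minkowski's inequality gives
$$\sqrt{h^2+e^{-6h}a^2}\le\operatorname{length}\alpha\le L .$$
Hence $a\le e^{4h}h^2$, and $\alpha$ lies over $D(p^0,e^{4h}h^2)$.

The distance from $z$ to $\gamma(1-h)$ is at least $h-h^2$ and at most $(1-h)(h+h^2+h^3)<h$. So $\gamma(1-h)$ lies on $\alpha$. Its height is at most the remaining length of $\alpha$, which is at most $L-(h-h^2)\le h^2+h^3$. This proves (6).

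Taking volumes in (6), and using (2), (b) and (3), we get
$$(1-h)^m e^{-(n-1)h^2}\,h^2\,|E|\le(h^2+h^3)\,e^{4mh}\,|D(p^0,h^2)| .$$
The lemma follows. ∎

## 5. Proof of Theorem A

**The fibres.** By Proposition 3, $\pi$ is onto. Suppose a fibre contains three distinct points. Apply Lemma 4 with each in turn as $p^0$, and add the three inequalities. This gives $2\le1+\Lambda h$ for all small $h$, which is false.

So every fibre has one or two points. Define the involution $f$ by $\pi^{-1}(\pi p)=\{p,fp\}$. Formula (1) follows from Proposition 3 and the fact that $\pi$ is $1$-Lipschitz.

**The involution is an isometry.** We first check that, for each $p$,
$$d_C(fp,fq)\le d_C(p,q)\quad\text{for all }q\text{ near }p.\tag{7}$$
If $fp=p$, then (1) gives $d_C(fq,p)=d_X(\pi q,\pi p)=d_C(q,p)$. If $fp\ne p$ and $d_C(p,q)<\frac12d_C(p,fp)$, then
$$\min\{d_C(fp,q),\,d_C(fp,fq)\}=d_X(\pi p,\pi q)\le d_C(p,q)<d_C(fp,q).$$
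So (7) holds in both cases. In particular, $f$ is continuous.

Let $\sigma:[0,\ell]\to C$ be a unit speed geodesic. There is a largest $s$ with $d_C(f\sigma(0),f\sigma(s))\le s$, and (7) at $\sigma(s)$ forces $s=\ell$. Hence $f$ is $1$-Lipschitz. Being its own inverse, it is an isometry.

**The components.** Fix any $p\in C$. Since $d_X$ is finite, (1) shows that every point of $C$ is at finite distance from $p$ or from $fp$. So if $C$ is disconnected, it has two components and $f$ exchanges them. By (1), $\pi$ then maps each isometrically onto $X$. ∎

## 6. The limit measure and further consequences

*Proof of Theorem B.* Write $B_C(p,r)$ for closed balls in $C$. By (3), the function $r\mapsto\lim_\omega|D(p_i,r)|/v_i$ is continuous on $(0,1)$, so it equals $\mathfrak m(B_C(p,r))$. Also by (3), $\mathfrak m$ is doubling on small balls, and hence so is $f_\#\mathfrak m$.

For every $p\in C$ and all sufficiently small $r$, depending on $p$,
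$$f_\#\mathfrak m(B_C(p,r))=\mathfrak m(B_C(fp,r))\le(1+\Lambda\sqrt r)\,\mathfrak m(B_C(p,r)).$$
This is Lemma 4 with $k=1$ if $fp\ne p$, and it is trivial if $fp=p$.

Let $W\subset C$ be open and $\eta>0$. By Vitali's covering theorem, we can cover $f_\#\mathfrak m$-almost all of $W$ by disjoint balls in $W$ that satisfy this inequality and have radius at most $\eta^2$. Thus $f_\#\mathfrak m(W)\le(1+\Lambda\eta)\,\mathfrak m(W)$. It follows that $f_\#\mathfrak m\le\mathfrak m$. Applying $f_\#$ gives the reverse inequality. ∎

**Remark.** Example 5.4 of [HY] asserts that $f$ need not preserve $\mathfrak m$. Its warping function is a nonconstant function of the longitude alone on a half-ellipsoid. That function is discontinuous at the pole, so the example does not belong to $\mathcal M$.

**Corollary 5** ([HY, Theorems 1.4 and 1.12]). *There is $\epsilon=\epsilon(n,H,K,\lambda)>0$ such that every $M\in\mathcal M$ with $\operatorname{inrad}M<\epsilon$ has at most two boundary components.*

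*Proof.* Suppose that $\operatorname{inrad}M_i\to0$ and that each $M_i$ has at least three boundary components.

We claim that, for large $i$, every boundary component is $1$-dense in $M_i$. Otherwise, along a subsequence, there are components $\Sigma_i$ and points $y_i$ with $d_{M_i}(y_i,\Sigma_i)=1$. Take as base point a point $o_i\in\Sigma_i$ nearest to $y_i$. Since $\pi(C_0)=X$, we get $\lim_\omega d_{M_i}(y_i,\Sigma_i)=0$, a contradiction.

So three distinct boundary components come within distance $1$ of any base point. They give three components of $C$, contrary to Theorem A. ∎

The last corollary concerns RCD spaces. It alone uses the following known results.

* Pointed measured limits of complete $(n-1)$-manifolds with $\operatorname{Ric}\ge K$ are $\mathrm{RCD}(K,n-1)$ [GMS]. For noncollapsed sequences, the limit measure is a multiple of $\mathcal H^{n-1}$ [CC].
* The quotient of an $\mathrm{RCD}(K,n-1)$ space by a finite group of measure-preserving isometries, with the push-forward measure, is $\mathrm{RCD}(K,n-1)$ [GKMS, Theorem 1.1].
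* The fixed set of a nontrivial isometry of an $\mathrm{RCD}(K,n-1)$ space has measure zero [GS, Lemma 4.1].

The last two are stated there for $\mathrm{RCD}^*$, which is equivalent to $\mathrm{RCD}$ [CM, Li].

**Corollary 6.** *Suppose that the measures $\operatorname{vol}_{\partial M_i}/|D(o_i,1)|$ converge to $\mathfrak m_0$ on $C_0$, as is always the case after passing to a subsequence. Then $(X,d_X,\pi_\#\mathfrak m_0)$ is an $\mathrm{RCD}(K,n-1)$ space. If $\inf_i|D(o_i,1)|>0$, then $\pi_\#\mathfrak m_0$ is a positive multiple of $\mathcal H^{n-1}$.*

*Proof.* If $\pi:C_0\to X$ is an isometry, the first quoted result applies directly. Otherwise $C=C_0$ and $f\neq\mathrm{id}$. The first assertion then follows from Theorems A and B and the quotient theorem.

In the noncollapsed case, $\mathfrak m_0$ is a multiple of $\mathcal H^{n-1}$. The fixed set of $f$ is $\mathcal H^{n-1}$-null, and so is its image under $\pi$. Off the fixed set, $\pi$ is a two-to-one local isometry. Therefore $\pi_\#\mathcal H^{n-1}=2\mathcal H^{n-1}$. ∎

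The noncollapsed case recovers [HY, Theorems 1.7 and 1.11(3)]. Theorems 1.6 and 1.11(2) of [HY] say that $X$ is non-branching and universally infinitesimally Hilbertian. They also follow, because every finite-dimensional RCD space has these properties, by [De] and the theorem of Núñez-Zimbrón, Pasqualetto and Soultanis quoted in [HY, §1].

Remark 1.9 of [HY] leaves open whether $X$ always carries some RCD measure. The existence of such a measure can also be deduced from Theorem A and the invariant measure theorem of Santos-Rodríguez [SR]. Corollary 6 shows that the limit of the boundary volumes itself works.
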